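\documentclass[prd,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact Electrostatic Field of Two Brans-Dicke Reissner-Nordstr\"{o}m Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static Brans-Dicke-Maxwell equations exactly for two coaxial bodies of Brans-Dicke Reissner-Nordstr\"{o}m type with independent sizes, electric potentials and scalar charges. The boundary conditions reduce to the factorization of one scalar function. We prove that there are exactly two solutions when the potential difference is nonzero and below an explicit critical value, one at that value, and none above it. Each solution is given by the resolvent of an explicit self-adjoint integral operator, and is regular outside the bodies apart from a strut. We find the force in the strut, and show that bodies at different potentials can balance precisely when their scalar charges satisfy a simple inequality. The solutions include the double Reissner-Nordstr\"{o}m black hole field. When one body shrinks to a point, the first order term is a Copson-type potential, together with the gravitational coupling that the test charge solution omits.
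\end{abstract}

\maketitle

\section{INTRODUCTION}

A charge at rest near a strongly gravitating body is one of the few problems of relativistic electrostatics with a closed form answer. The charge is usually treated as a test source. This paper removes that approximation for the Brans-Dicke Reissner-Nordstr\"{o}m (BDRN) field.

In 1927 Whittaker \cite{Whittaker} expanded the potential of a test charge in the Schwarzschild field as a series. Copson \cite{Copson} found a closed form in 1928, and Linet \cite{Linet} later corrected its monopole. L\'eaut\'e and Linet \cite{LL} treated the Reissner-Nordstr\"{o}m field, and Linet and Teyssandier \cite{LT} the uncharged Brans-Dicke field. Watanabe and Lun \cite{WL} unified these cases with a closed form test potential on the BDRN background.

If the central body is charged, a second charge changes the energy-momentum tensor at first order. The test potential is then not a solution of the full linearized equations. Bini, Geralico and Ruffini \cite{BGR} solved the coupled linear problem for a Reissner-Nordstr\"{o}m black hole, and Kan and Shiraishi \cite{KS} studied it for a dilaton black hole.

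In Einstein's theory the nonlinear problem has also been solved. The double Reissner-Nordstr\"{o}m field was developed by Perry and Cooperstock \cite{PC}, Bret\'on, Manko and Aguilar-S\'anchez \cite{BMA}, Varzugin and Chistyakov \cite{VC}, Alekseev and Belinski \cite{AB} and Manko \cite{Manko}. A scalar field can be added to such a solution \cite{EG}, but this does not produce BDRN bodies. At a BDRN body the Einstein frame lapse vanishes like $\rho^k$, where $\rho$ is the Weyl radius and $k<1$, whereas at a horizon $k=1$. Weyl's class \cite{Weyl} allows any exponents but forces the two potentials to be equal (see \cite{BMatos} for a recent account of such harmonic solutions). Soliton methods can place a black hole in a Weyl field \cite{BGMD}. We know of no earlier solution for two BDRN bodies that both carry scalar charge and have different potentials.

Here we find all such solutions. We use two established tools. One is the integration of the Belinski-Zakharov linear system \cite{BZ} along the boundary, as in \cite{NM,VC,Hennig}. The other is the recovery of a solution by matrix factorization, due to Ward \cite{Ward} and Breitenlohner and Maison \cite{BM} (see also \cite{ACCR}). For horizons the axis data are rational, but for BDRN bodies they are not. The new steps are the reduction of these data to a scalar factorization, and a positivity property of the factors which makes the matrix factorization solvable at every point.

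In Section \ref{theory} we state the boundary value problem and its solution. In Section \ref{linear} we derive the bound on the potentials, and in Section \ref{factor} we determine all possible axis data. In Section \ref{exact} we construct the solutions, and in Section \ref{bc} we verify the boundary conditions. Section \ref{force} gives the force. Lastly, Section \ref{cases} treats the degenerate cases, including the point charge. The scalar factorization is proved in Appendix A, and a series for the force is derived in Appendix B.

\section{Scalar-Tensor Field Theory}\label{theory}

We take the Lagrangian $\phi \mathcal R-\omega(\partial\phi)^2/\phi-F_{ab}F^{ab}$ with $\omega>-3/2$, in units where $\phi=1$ at infinity, and put $\psi=\frac12\sqrt{2\omega+3}\,\ln\phi$. The metric $\phi g_{ab}$ obeys the Einstein-Maxwell equations with the minimally coupled scalar $\psi$. For the line element
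\begin{equation}
ds^2=\phi^{-1}\left\{-N^2dt^2+N^{-2}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right]\right\}
\end{equation}
and the electrostatic potential $V$, the field equations are
\begin{gather}
\Delta\psi=0,\qquad \nabla\cdot(N^{-2}\nabla V)=0,\qquad \Delta\ln N=N^{-2}|\nabla V|^2,\label{field}\\
\gamma_\rho=\rho(Q_{\rho\rho}-Q_{zz}),\qquad \gamma_z=2\rho Q_{\rho z},\qquad
Q_{ab}=\frac{N_aN_b-V_aV_b}{N^2}+\psi_a\psi_b.\label{gamma}
\end{gather}
Here $\nabla$ and $\Delta$ refer to flat $\mathbb R^3$, and coordinate subscripts on the fields denote derivatives. Equation (\ref{gamma}) is integrable by (\ref{field}). We fix $\gamma=0$ at infinity.

A body is represented by a rod $I_j=[a_j,b_j]$ on the axis, of length $2\ell_j$. Its spheroidal coordinates $x\ge1$, $|y|\le1$ and the function $N_j$ are defined by
\begin{equation}
\rho=\ell_j\sqrt{(x^2-1)(1-y^2)},\qquad z=\tfrac12(a_j+b_j)+\ell_jxy,\qquad N_j=\left(\frac{x-1}{x+1}\right)^{k_j/2}.
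\end{equation}
An isolated subextremal BDRN body of positive mass is
\begin{equation}\label{bdrn}
N=\frac{(1-V_j^2)N_j}{1-V_j^2N_j^2},\qquad V=\frac{V_j(1-N_j^2)}{1-V_j^2N_j^2},\qquad
\psi=\psi_j:=\frac{s_j}{k_j}\ln N_j,\qquad e^{2\gamma}=\frac{x^2-1}{x^2-y^2},
\end{equation}
with constants $0<k_j\le1$, $k_j^2+s_j^2=1$ and $|V_j|<1$. In the isotropic notation of \cite{WL}, $\ell_j=2B$, $x=(r^2+B^2)/2Br$, $k_j=k$ and $V_j^2=p_-^2/p_+^2$. The rod is the surface of inversion and has potential $V_j$. It is a horizon if $k_j=1$ and a singularity otherwise.

Now take two rods with $a_2<b_2<a_1<b_1$, each with its own constants $k_j,s_j,V_j$. Call $(b_2,a_1)$ the gap, and let $\Omega=\mathbb R^3\setminus(I_1\cup I_2)$. A \emph{two-body field} is a smooth axisymmetric solution of (\ref{field}) on $\Omega$, with $N>0$, that satisfies two conditions.
\begin{enumerate}
\item[(a)] As $r=\sqrt{\rho^2+z^2}\to\infty$, the functions $N-1$, $V$, $\psi$ are $O(r^{-1})$ and their gradients are $O(r^{-2})$.
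\item[(b)] At each rod, each of the functions $f=\ln(N/N_j)$, $(V-V_j)/N_j^2$, $\psi-\psi_j$ extends continuously to $x=1$, with $f_y$ bounded and $(x-1)f_x\to0$ uniformly.
\end{enumerate}
Condition (b) says that each body has the local behavior of (\ref{bdrn}). A bounded harmonic function extends across a segment, so $\psi=\psi_1+\psi_2$. It remains to find $N$ and $V$.

Define
\begin{equation}
h_j(w)=\left(\frac{w-b_j}{w-a_j}\right)^{k_j/2},\qquad T=\frac{h_1}{h_2},\qquad \kappa=\frac{V_2-V_1}{1-V_1V_2},
\end{equation}
where $h_j$ is holomorphic off $I_j$ and $h_j(\infty)=1$. Throughout, ``off a set'' means on its complement in the Riemann sphere. On the gap,
\begin{equation}
\ln T(z)=\frac{k_1}{2}\int_{I_1}\frac{du}{u-z}+\frac{k_2}{2}\int_{I_2}\frac{du}{z-u}
\end{equation}
is positive, strictly convex and infinite at both ends. Let $T_*=T(z_*)>1$ be the minimum of $T$ there. For real $u$ we write
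\begin{equation}
R(u)=\sqrt{\rho^2+(u-z)^2},\qquad \mu(u)=u-z+R,\qquad \mu^*(u)=u-z-R=-\rho^2/\mu,
\end{equation}
and $\mu'=\mu(u')$.

\medskip\noindent\textbf{Theorem 1.}
\textit{If $V_1=V_2$ there is exactly one two-body field. If $V_1\ne V_2$, the two-body fields correspond one to one to the roots $\beta$ in the gap of}
\begin{equation}\label{root}
|\kappa|\,T(\beta)=1.
\end{equation}
\textit{There are thus two, one or none, according as $|\kappa|T_*$ is less than, equal to or greater than $1$.}

\textit{The field belonging to $\beta$ is as follows (take $\beta=b_2$ if $\kappa=0$). Let $L=[a_2,\beta]$, and put}
\begin{gather}
\xi=\frac1\pi\arg\left(1-\kappa^2|T|^2e^{-i\pi k_j}\right)\in[0,1-k_j]\ \text{ on }I_j,\qquad \xi=1\ \text{ on the gap},\label{xi}\\
\sigma=\tfrac12k_1\mathbf 1_{I_1}+\tfrac12k_2\mathbf 1_{I_2}+\xi\mathbf 1_L,\qquad
W=\exp\left(-\int\frac{\sigma\,du}{R}\right),\qquad
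g(\lambda)=\exp\int\frac{\lambda}{\lambda-\mu^*}\frac{\sigma\,du}{R}.\label{Wg}
\end{gather}
\textit{Let $\nu$ be the positive measure on $L$ defined by}
\begin{equation}\label{nu}
1+\int_L\frac{d\nu(u)}{w-u}=\exp\int_L\frac{k_2\mathbf 1_{I_2}+\xi}{w-u}\,du .
\end{equation}
\textit{With $f_\pm=(\mu/\rho)^{\pm1/2}$, define}
\begin{gather}
dm=\kappa\,W g(\mu)^2\,\frac{d\nu}{R},\qquad
(Hf)(u)=\int_L\frac{\rho\sqrt{\mu\mu'}}{\rho^2+\mu\mu'}\,f(u')\,dm(u'),\label{H}\\
A_0=\int_L f_+\,(1+H^2)^{-1}f_-\,dm,\qquad A_\pm=\int_L f_\pm\,H(1+H^2)^{-1}f_\pm\,dm.
\end{gather}
\textit{Then}
\begin{equation}\label{solution}
\begin{aligned}
(1-V_1^2)\,\frac1N&=\frac{1-A_-}{W}+2V_1A_0-V_1^2W(1-A_+),\\
(1-V_1^2)\,\frac VN&=V_1\frac{1-A_-}{W}+(1+V_1^2)A_0-V_1W(1-A_+).
\end{aligned}
\end{equation}

The proof occupies Sections \ref{linear} to \ref{bc}. We first note three points.
\begin{enumerate}
\item The family has seven parameters, three for each body and the separation. None is assumed small.
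\item The measure $\nu$ exists because $0\le k_2\mathbf 1_{I_2}+\xi\le1$. The right side of (\ref{nu}) therefore has argument in $[-\pi,0]$ in the upper half plane. It is holomorphic off $L$, real on the rest of the real axis and equal to $1$ at infinity, so the Herglotz representation applies. Also $\nu(L)=2k_2\ell_2+\int_L\xi\,du$.
\item\label{invert} Since $m$ has one sign, $H$ is self-adjoint on $L^2(|m|)$, and $1+H^2$ is injective there. As $H$ has a continuous kernel, $1+H^2$ is invertible on $C(L)$ by the Fredholm alternative. Its inverse is real analytic in $(\rho,z)$ for all $\rho>0$.
\end{enumerate}

\section{Electrostatics and the Linear System}\label{linear}

Introduce
\begin{equation}\label{M}
M=\frac1N\begin{pmatrix}N^2-V^2&V\\V&-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
n_j=\binom{1}{V_j},\qquad \bar n_j=\binom{V_j}{1}.
\end{equation}
Then $\det M=-1$ and $M\to\eta$ at infinity. The current $J=M^{-1}dM$ has entries
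\begin{equation}\label{J}
J_{11}=-J_{22}=\frac{dN}{N}-\frac{V\,dV}{N^2},\qquad J_{12}=\frac{dV}{N^2},\qquad
J_{21}=\frac{2V\,dN}{N}-\frac{(N^2+V^2)\,dV}{N^2}.
\end{equation}
The last two equations of (\ref{field}) are equivalent to
\begin{equation}\label{sigma}
d(\rho\star J)=0,\qquad \star J=J_\rho\,dz-J_z\,d\rho.
\end{equation}
This equation and $Q_{ab}=\frac12\mathrm{tr}(J_aJ_b)+\psi_a\psi_b$ are invariant under $M\to\Lambda^TM\Lambda$ for constant $\Lambda\in SL(2,\mathbb R)$.

\medskip\noindent\textbf{Theorem 2.}
\textit{Every two-body field has the following properties.}

\textit{(i) On the gap,}
\begin{equation}\label{gapid}
N+\frac{(V-V_1)(V_2-V)}{N}=\frac{1-V_1V_2}{T}.
\end{equation}
\textit{Consequently $|\kappa|T_*\le1$.}

\textit{(ii) For $w>b_1$, $M(0,w)$ is the symmetric matrix $\mathcal M(w)$ determined by}
\begin{equation}\label{pair}
n_1^T\mathcal Mn_1=(1-V_1^2)h_1h_2G_2,\qquad n_1^T\mathcal M\bar n_2=(V_2-V_1)T,\qquad
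\bar n_2^T\mathcal M\bar n_2=-\frac{(1-V_2^2)G_1}{h_1h_2}.
\end{equation}
\textit{Here $G_j$ is holomorphic off $I_j$, $G_j(\infty)=1$, and}
\begin{gather}
(1-\kappa^2)G_1G_2=1-\kappa^2T^2,\label{WH}\\
G_1=O(|w-a_1|^{-k_1})\text{ near }I_1,\qquad G_2=O(|w-b_2|^{-k_2})\text{ near }I_2.\label{growth}
\end{gather}
\textit{If $\kappa=0$, then $G_1=G_2=1$.}

\medskip\noindent\textit{Proof.} Fix a real $w$ outside the rods, and evaluate $R,\mu,\mu^*$ at $w$. The linear system, and its form for $\Phi=M\Psi$, are
\begin{equation}\label{lax}
d\Psi=-\frac{\mu J+\rho\star J}{2R}\,\Psi,\qquad d\Phi=-\frac{\mu^*J^T+\rho\star J^T}{2R}\,\Phi .
\end{equation}
Write the first as $d\Psi=\mathcal A\Psi$. We have $dJ=-J\wedge J$, $\mu^2+\rho^2=2R\mu$ and $d(\mu/R)\wedge J+\rho\,d(1/R)\wedge\star J=0$. With (\ref{sigma}), these give $d\mathcal A=\mathcal A\wedge\mathcal A=(\mu/2R)J\wedge J$. Transport around a closed loop is therefore trivial.

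We use the loop that starts just above $(0,w)$, runs up the axis, follows a large semicircle, and returns up the axis to just below $(0,w)$. It passes each rod along a curve $x=$ constant and closes with a small semicircle. The large semicircle contributes nothing in the limit, by (a). Neither does the small one, since $\mathcal A$ is bounded there. On the axis, $\Psi$ is constant above $w$ and $\Phi$ is constant below $w$.

On a curve $x=$ constant, $\rho\star J=\ell_j(x^2-1)J_x\,dy$. By (b) and (\ref{J}), $J_y$ stays bounded as $x\to1$. Also $(x^2-1)J_x$ tends uniformly to a continuous traceless matrix $\mathcal J_j(z)$ with $\mathcal J_jn_j=k_jn_j$. Transport along a rod is therefore governed by
\begin{equation}\label{rod}
\frac{d\Psi}{dz}=-\frac{\mathcal J_j\Psi}{2(z-w)}\quad(\text{rod above }w),\qquad
\frac{d\Phi}{dz}=-\frac{\mathcal J_j^T\Phi}{2(w-z)}\quad(\text{rod below }w).
\end{equation}
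Let $P_j(w)$ be the propagator of the second equation from $a_j$ to $b_j$. It is holomorphic off $I_j$, with $P_j(\infty)=1$ and $\det P_j=1$. Since $n_j^T\eta\bar n_j=0$, it is triangular:
\begin{equation}\label{P}
n_j^TP_j=h_j\,n_j^T,\qquad P_j\,\eta\bar n_j=h_j^{-1}\eta\bar n_j .
\end{equation}
By variation of constants, its off-diagonal entry is bounded by a constant times
\[
|(w-a_j)(w-b_j)|^{-k_j/2}\int_{I_j}|w-z|^{k_j-1}dz.
\]
The integral is bounded, so $P_j=O(|(w-a_j)(w-b_j)|^{-k_j/2})$ near $I_j$.

(i) Let $w$ lie in the gap and start with $\Psi=n_1$. Above $I_1$ we have $\Psi=n_1/h_1$, so $\Phi=\eta n_1/h_1$ below $I_2$. Closing the loop gives $M(0,w)n_1=P_2\eta n_1/h_1$. Multiplication by $n_2^T$ gives (\ref{gapid}). Along the gap $V$ passes from $V_2$ to $V_1$. Where $V=\frac12(V_1+V_2)$, the left side of (\ref{gapid}) is $N+(V_2-V_1)^2/4N\ge|V_2-V_1|$. At that point $|\kappa|T\le1$.

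(ii) For $w>b_1$ the loop gives $M(0,w)=P_1P_2\eta$. By (\ref{P}), this implies (\ref{pair}) with
\begin{equation}
G_2=\frac{n_1^TP_2\eta n_1}{(1-V_1^2)h_2},\qquad G_1=-\frac{h_1\,\bar n_2^TP_1\eta\bar n_2}{1-V_2^2}.
\end{equation}
The bound on $P_j$ gives (\ref{growth}). Equation (\ref{WH}) is $\det\mathcal M=-1$ written in the basis $n_1,\bar n_2$. If $V_1=V_2$, then (\ref{P}) gives $G_1=G_2=1$. \hfill$\square$

\section{Factorization of the Axis Data}\label{factor}

Suppose $0<|\kappa|T_*\le1$, and let $\beta_-\le\beta_+$ be the roots of (\ref{root}). Let $\beta$ be one of them and $\tilde\beta$ the other. Appendix A shows that
\begin{equation}\label{G}
G_2^\beta(w)=\exp\left(-\int_{a_2}^{\beta}\frac{\xi\,du}{w-u}\right),\qquad
G_1^\beta(w)=\exp\int_{\tilde\beta}^{b_1}\frac{\xi\,du}{w-u}
\end{equation}
satisfy (\ref{WH}). The gap contributes the rational factors $(w-\beta)/(w-b_2)$ and $(w-\tilde\beta)/(w-a_1)$. Thus $G_j^\beta$ is holomorphic off $I_j$, and its only zero there is a simple one, at $\beta$ for $j=2$ and at $\tilde\beta$ for $j=1$.

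There are no other possibilities. Let $G_1,G_2$ be as in Theorem 2, and put
\begin{equation}
q=G_2/G_2^{\beta_-}=G_1^{\beta_-}/G_1 .
\end{equation}
The first expression is meromorphic off $I_2$ and the second off $I_1$, so $q$ is rational. The boundary values of $1-\kappa^2T^2$ on $I_2$ do not vanish, and this function grows like $|w-b_2|^{-k_2}$ at $b_2$. Hence $|G_2^{\beta_-}|\ge C|w-b_2|^{-k_2}$ near $I_2$ for some $C>0$. By (\ref{growth}), $q$ has no pole on $I_2$. In the same way it has no zero on $I_1$.

It follows that $q$ has at most a simple pole, at $\beta_-$, and at most a simple zero, at $\beta_+$. Since $q(\infty)=1$, either $q=1$ or $q=(w-\beta_+)/(w-\beta_-)$. These are the two choices in (\ref{G}).

A smooth solution of the elliptic system (\ref{sigma}) is real analytic, and its expansion in $\rho^2$ is determined recursively by its axis values. So each root gives at most one two-body field, and different roots give different fields. There is also at most one field when $\kappa=0$. It remains to prove existence.

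\section{Exact Solutions}\label{exact}

Fix $\beta$, and define $\mathcal M$ by (\ref{pair}) and (\ref{G}), with $G_j=1$ if $\kappa=0$. It is holomorphic off the rods, with $\det\mathcal M=-1$ and $\mathcal M(\infty)=\eta$. For $\rho>0$ put
\begin{equation}
w(\lambda)=z+\tfrac12\left(\lambda-\rho^2/\lambda\right),\qquad \lambda^*=-\rho^2/\lambda,
\end{equation}
so that $w(\lambda^*)=w(\lambda)$. The preimage of $[a_2,b_1]$ consists of a positive interval $K=\mu([a_2,b_1])$ and a negative interval $K^*$.

\medskip\noindent\textbf{Lemma.}
\textit{At every point with $\rho>0$ there is a unique pair $(X,M)$, with $M$ independent of $\lambda$, such that $X(\lambda)$ is holomorphic off $K^*$, $\det X=1$, $X(0)=1$ and}
\begin{equation}\label{RH}
X(\lambda^*)^T\,M\,X(\lambda)=\mathcal M(w(\lambda)).
\end{equation}
\textit{The matrix $M$ is real and symmetric, is given by (\ref{solution}), and satisfies (\ref{sigma}).}

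\medskip\noindent\textit{Proof.} If $X$ and $\tilde X$ are two solutions, then $\tilde XX^{-1}$ is holomorphic off $K^*$ and, by (\ref{RH}), also off $K$. It equals $1$ by Liouville's theorem, which proves uniqueness.

For existence, we move the first potential to zero by the Harrison transformation \cite{Harrison}
\begin{equation}
\Lambda=\frac{1}{\sqrt{1-V_1^2}}\begin{pmatrix}1&V_1\\V_1&1\end{pmatrix},\qquad
\hat M=\Lambda M\Lambda,\quad \hat{\mathcal M}=\Lambda\mathcal M\Lambda,\quad \hat X=\Lambda^{-1}X\Lambda .
\end{equation}
The matrix $\Lambda$ sends $(1,0)^T$ and $(\kappa,1)^T$ to multiples of $n_1$ and $\bar n_2$. So (\ref{pair}) gives $\hat{\mathcal M}_{11}=D:=h_1h_2G_2$ and $\kappa D+\hat{\mathcal M}_{12}=\kappa T$. By (\ref{nu}),
\begin{equation}\label{LDU}
\hat{\mathcal M}=U^T\begin{pmatrix}D&0\\0&-1/D\end{pmatrix}U,\qquad
U=\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad v=\kappa\left(\frac TD-1\right)=\kappa\int_L\frac{d\nu(u)}{w-u}.
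\end{equation}
We shall use
\begin{equation}\label{pf}
\frac{1}{w(\lambda)-u}=\frac1R\left(\frac{\lambda}{\lambda-\mu}-\frac{\lambda}{\lambda-\mu^*}\right),\qquad
\frac{\lambda^*}{\lambda^*-\mu^*}=1-\frac{\lambda}{\lambda-\mu}.
\end{equation}
Since $\ln D=-\int\sigma\,du/(w-u)$, these identities give $D=Wg(\lambda)g(\lambda^*)$.

Let $e_1,e_2$ be the standard basis. Define the columns of a matrix $Z=(Z_1,Z_2)$ by
\begin{equation}\label{Z}
Z_1(\lambda)=e_1+\int_L\frac{\lambda\,Z_2(\mu^*)}{\lambda-\mu^*}\,dm,\qquad
Z_2(\lambda)=We_2-\int_L\frac{\lambda\,Z_1(\mu)}{\lambda-\mu}\,dm .
\end{equation}
For $F_1=f_-Z_1(\mu)$ and $F_2=f_+Z_2(\mu^*)$, this is the system
\begin{equation}\label{F}
F_1=f_-e_1+HF_2,\qquad F_2=Wf_+e_2-HF_1 .
\end{equation}
It has a unique solution, by Item \ref{invert} of Section \ref{theory}.

Put $p(\lambda)=Wg(\lambda)^2v(w(\lambda))$. By (\ref{pf}), the terms in $Z_2+pZ_1$ with denominator $\lambda-\mu$ combine into a difference quotient of $g^2Z_1$. Hence $(Z_1,\,Z_2+p(\lambda)Z_1)$ is holomorphic off $K^*$. In the same way $(Z_1+p(\lambda^*)Z_2,\,Z_2)$ is holomorphic off $K$. Therefore $\det Z$ is holomorphic everywhere and equals $W$.

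Let
\[
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $Z(\lambda^*)\Sigma$ has the same two holomorphy properties as $Z(\lambda)$. So $\hat M:=\epsilon Z(\lambda^*)\Sigma Z(\lambda)^{-1}$ is independent of $\lambda$. Since $Z^T\epsilon Z=W\epsilon$ and $\epsilon\Sigma=\eta$, we obtain $Z(\lambda^*)^T\hat MZ(\lambda)=W\eta$. It follows that
\begin{equation}
\hat X=Z\begin{pmatrix}g&0\\0&1/(Wg)\end{pmatrix}U=\left(gZ_1,\ \frac{Z_2+pZ_1}{Wg}\right)
\end{equation}
has all the required properties. Evaluating $\hat M$ at $\lambda=0$ and solving (\ref{F}) gives
\begin{equation}\label{Mhat}
\hat M=\left(\epsilon Z_2(\infty),\ \frac{\epsilon Z_1(\infty)}{W}\right)
=\begin{pmatrix}W(1-A_+)&A_0\\A_0&-(1-A_-)/W\end{pmatrix}.
\end{equation}
Its determinant is $-1$ by (\ref{RH}), and $M=\Lambda^{-1}\hat M\Lambda^{-1}$ yields (\ref{solution}).

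The field equation follows by the usual argument \cite{BM}. The operators
\[
\mathcal L_1=\rho\partial_z+\lambda\partial_\rho,\qquad \mathcal L_2=\rho\partial_\rho-\lambda\partial_z+2\lambda\partial_\lambda
\]
annihilate $w(\lambda)$. With $Y=X(\lambda^*)^TM$, equation (\ref{RH}) gives $(\mathcal L_iX)X^{-1}=-Y^{-1}\mathcal L_iY$. Both sides are therefore entire in $\lambda$. The left side vanishes at $\lambda=0$, and $Y=M+O(1/\lambda)$ at infinity. Hence $\mathcal L_1X=-\lambda J_\rho X$ and $\mathcal L_2X=\lambda J_zX$. Writing $X=1+\lambda X_1+\cdots$, we find
\[
\rho J_\rho=-\partial_z(\rho^2X_1),\qquad \rho J_z=\partial_\rho(\rho^2X_1),
\]
which implies (\ref{sigma}). \hfill$\square$

\section{Verification of the Boundary Conditions}\label{bc}

\textbf{Reflection.} Replace $z$ by $-z$ and exchange the labels of the bodies. The functions $h_1,h_2,G_1,G_2$ become $1/h_2,1/h_1,G_2,G_1$, evaluated at $-w$, and the root becomes $-\tilde\beta$. By (\ref{pair}), the new axis matrix is $-\Sigma\mathcal M(-w)\Sigma$. We have $X(\infty)=M^{-1}\eta$ and $\eta M^{-1}\eta=-\Sigma M\Sigma$. It follows that $\Sigma X(\infty)^{-1}X(\rho^2/\lambda)\Sigma$ solves the reflected problem (\ref{RH}) at $(\rho,-z)$ with the same $M$. Results for $I_1$ and the upper axis $z>b_1$ therefore carry over to $I_2$ and the lower axis.

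\textbf{The axis.} Near a point of the upper axis, let $\Pi=1$. Near a point of the gap, let
\begin{equation}
\Pi(w)=\begin{pmatrix}\dfrac1{h_1}&\ -\dfrac{\kappa}{h_1}\displaystyle\int_L\frac{h_1(w)^2-h_1(u)^2}{w-u}\,d\nu(u)\\[3mm]0&h_1\end{pmatrix}.
\end{equation}
This matrix is holomorphic off $I_1$ and equals $1$ at infinity. By (\ref{LDU}), $\hat{\mathcal M}\Pi$ is holomorphic near $I_1$, and hence off $I_2$. Since $\hat X=\hat M^{-1}\hat X(\lambda^*)^{-T}\hat{\mathcal M}$, the product $\hat X\Pi$ is holomorphic off $\mu(I_1)\cup\mu^*(I_2)$.

In both cases the singular set of $\hat X\Pi$ stays away from $\lambda=0$ as $\rho\to0$. Put $\lambda=\rho\tau$. Then (\ref{RH}) exhibits $\hat M$ as the middle factor in the normalized canonical factorization of the loop
\[
(\Pi^T\hat{\mathcal M}\Pi)\left(z+\tfrac12\rho(\tau-1/\tau)\right),\qquad|\tau|=1 .
\]
This loop is analytic in $(\rho,z)$, and it is constant and invertible at $\rho=0$. The factorization is unique. It depends analytically on $(\rho,z)$, by the implicit function theorem in the algebra of absolutely convergent Fourier series. The substitution $\tau\to-\tau$ shows that the middle factor is even in $\rho$. Thus $M$ is analytic on all of $\Omega$, and $M(0,z)=\mathcal M(z)$ on the upper axis.

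\textbf{The rods.} When (\ref{Z}) is evaluated at $\lambda=\mu$ and $\lambda=\mu^*$, its two kernels are
\begin{equation}\label{kern}
\frac{\mu'}{\mu'-\mu^*}\qquad\text{and}\qquad 1-\frac{\mu'}{\mu'-\mu^*}.
\end{equation}
The first is also the kernel in $\ln g(\mu)$. Near $I_1$ we have $z>\beta$. So for $u\in L$ the functions $R$, $\mu$, $\mu^*$ are analytic in $(\rho^2,z)$, and $\mu^*<0$. The rod $I_1$ contributes to $g(\mu)^2$ the factor
\begin{equation}\label{g1}
\left(\frac{\mu(b_1)-\mu^*}{\mu(a_1)-\mu^*}\right)^{k_1},\qquad
\mu(a_1)=\ell_1(x-1)(1-y),\quad \mu(b_1)=\ell_1(x+1)(1-y).
\end{equation}
Hence the kernels, the density of $m/W$ with respect to $\nu$, and $S:=\ln(W/N_1)$ are analytic in $(x,y)$ up to $x=1$. On the rod, $S=\ln(h_2G_2)(z)$.

For the unknowns $Z_1$ and $Z_2/W$, the coefficients of (\ref{Z}) are thus analytic in $(x,y,N_1^2)$. At $N_1=0$ the system is triangular and gives $Z_1=e_1$. By (\ref{Mhat}), the fields belonging to $\hat M$ are
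\begin{equation}\label{local}
\hat N=N_1e^S(1+N_1^2C_1),\qquad \hat V=N_1^2C_2,
\end{equation}
where $C_1,C_2$ are analytic in $(x,y,N_1^2)$. The null vectors of $M$ are $(1,V\pm N)^T$, so
\begin{equation}\label{mob}
V\pm N=\frac{V_1+\hat V\pm\hat N}{1+V_1(\hat V\pm\hat N)}.
\end{equation}
Equations (\ref{local}) and (\ref{mob}) give condition (b).

\textbf{Infinity.} For large $r$ we have $\mu'-\mu^*=2r+O(1)$. The kernels (\ref{kern}), $W$ and $dm/d\nu$ are analytic in $(1/r,z/r)$, with $W\to1$ and $dm/d\nu=O(1/r)$. So $M$ is analytic in these variables and tends to $\eta$. This gives condition (a).

\textbf{Positivity of $N$.} We must show that $M_{22}=-1/N$ never vanishes. On the upper axis,
\[
-(1-V_1^2)M_{22}=D^{-1}-D(v-V_1)^2 .
\]
There $0<h_j<1$, $G_1\ge1$, $D>0$ and $D|v|=|\kappa|(T-D)$. Also $|\kappa|T<1$ (see Appendix A). By (\ref{WH}),
\[
(1-|\kappa|)D=(1-|\kappa|T)\,\frac{h_1h_2+|\kappa|h_1^2}{(1+|\kappa|)G_1}<1-|\kappa|T .
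\]
Hence $D|v-V_1|\le|\kappa|T+(1-|\kappa|)D<1$. So $M_{22}<0$ on the upper axis, and by reflection on the lower axis.

Since $\det M=-1$ and $\Omega$ is simply connected, the two null lines of $M$ have smooth inclination angles $\theta_\pm:\Omega\to\mathbb R$, with $\theta_\pm\to\pm\pi/4$ at infinity. Near any point, rotate the basis by a constant angle so that neither line is vertical. The rotated matrix has the form (\ref{M}), and by (\ref{field}) its slopes satisfy
\[
N\Delta(V\pm N)=\pm|\nabla(V\pm N)|^2 .
\]
Thus $\theta_\pm$ obey the strong maximum and minimum principles.

At $I_j$ both angles tend to $\arctan V_j$ modulo $\pi$. They do not cross $\pm\pi/2$ on the upper or lower axis, so the limits are exactly $\arctan V_j$. Therefore $|\theta_\pm|\le\pi/4$ on $\Omega$. The vector $(0,1)^T$ is never null, so $M_{22}<0$ everywhere. This completes the proof of Theorem 1. \hfill$\square$

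\section{Determination of the Force}\label{force}

By (\ref{gamma}), $\gamma$ is constant on each part of the axis outside the rods. By (a), it vanishes on the upper and lower parts. Its value $\gamma_0$ on the gap gives the Einstein frame force $\mathcal F=\frac14(e^{-\gamma_0}-1)$ in the strut \cite{Israel}, which is positive for attraction.

\medskip\noindent\textbf{Theorem 3.}
\textit{For the field belonging to $\beta$,}
\begin{equation}\label{gamma0}
\gamma_0=(k_1k_2+s_1s_2)\ln\chi-4k_1\ell_1\int_{a_2}^{\beta}\frac{\xi(u)\,du}{(a_1-u)(b_1-u)},\qquad
\chi=\frac{(a_1-b_2)(b_1-a_2)}{(a_1-a_2)(b_1-b_2)}<1 .
\end{equation}
\textit{Fix any two rods, their constants $k_j,s_j$, and $V_1$. A two-body field with no strut exists for some $V_2\ne V_1$ if and only if $k_1k_2+s_1s_2<0$.}

\medskip\noindent\textit{Proof.} In the coordinates of $I_1$, equation (\ref{gamma}) gives
\[
\gamma_y=\frac{x^2-1}{x^2-y^2}\left[y(x^2-1)Q_{xx}-y(1-y^2)Q_{yy}+2x(1-y^2)Q_{xy}\right].
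\]
We may compute $Q_{ab}$ from (\ref{local}). Using $k_1^2+s_1^2=1$ and $x-1=O(N_1^2)$, we find
\[
\gamma_y=\frac{y+2x(1-y^2)\,\partial_y(k_1S+s_1\psi_2)+O(N_1^2)}{x^2-y^2}.
\]
Integrate over $-1\le y\le1$ and let $x\to1$. The first term is odd in $y$. The last contributes $O(N_1^2|\ln(x-1)|)$, which tends to zero. Thus $-\gamma_0=2[k_1S+s_1\psi_2]_{z=a_1}^{z=b_1}$, that is,
\begin{equation}\label{gammaG}
e^{\gamma_0}=\chi^{k_1k_2+s_1s_2}\left[G_2(a_1)/G_2(b_1)\right]^{2k_1}.
\end{equation}
With (\ref{G}), this is (\ref{gamma0}).

If $k_1k_2+s_1s_2\ge0$ and $\kappa\neq0$, then $\gamma_0<0$. Suppose instead that $k_1k_2+s_1s_2<0$. Every $\beta$ in the gap occurs, with $\kappa=1/T(\beta)$ and $V_2=(V_1+\kappa)/(1+\kappa V_1)$. Then $\gamma_0$ is continuous in $\beta$. It has a positive limit as $\beta\to b_2$ and tends to $-\infty$ as $\beta\to a_1$, so it has a zero. \hfill$\square$

\medskip
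For $|\kappa|T_*<1$ and $\beta=\beta_-$, Appendix B gives a form symmetric in the two bodies:
\begin{equation}\label{series}
\gamma_0=(k_1k_2+s_1s_2)\ln\chi-2k_1k_2(1-\chi)\sum_{n=1}^\infty\left(\frac{\kappa\,h_1(b_2)}{h_2(a_1)}\right)^{2n}{}_2F_1(1-nk_1,1-nk_2;2;1-\chi).
\end{equation}
As a check, at large separation $d$ we have $1-\chi\sim4\ell_1\ell_2/d^2$, and the sum tends to $\kappa^2/(1-\kappa^2)$. Then $d^2\mathcal F\to M_1M_2-Q_1Q_2+s_1s_2\ell_1\ell_2$. Here $M_j=k_j\ell_j(1+V_j^2)/(1-V_j^2)$ and $Q_j=2k_j\ell_jV_j/(1-V_j^2)$ are the Einstein frame mass and charge of (\ref{bdrn}).

\section{Degenerate Cases}\label{cases}

\textbf{Case 1:} Equal potentials.

Here $H=0$ and $W=N_1N_2$. This is the solution in Weyl's class \cite{Weyl,EG}.

\textbf{Case 2:} A charged black hole in a BDRN field.

If $k_2=1$, then $\xi=0$ on $I_2$, and $\nu$ is a point mass $\beta-a_2$ at $\beta$. The solution is elementary. With $\mu$ and $R$ evaluated at $\beta$,
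\begin{gather*}
W=N_1\frac{\sqrt{\mu(a_2)\mu(b_2)}}{\mu},\qquad
g(\mu)^2=\left[\frac{\rho^2+\mu\mu(b_1)}{\rho^2+\mu\mu(a_1)}\right]^{k_1}\frac{(\rho^2+\mu^2)^2}{[\rho^2+\mu\mu(a_2)][\rho^2+\mu\mu(b_2)]},\\
m=\frac{\kappa(\beta-a_2)Wg(\mu)^2}{R},\qquad H=\frac{m\rho}{2R},\qquad
A_0=\frac{m}{1+H^2},\qquad A_\pm=\left(\frac\mu\rho\right)^{\pm1}HA_0 .
\end{gather*}
The strut is given in Table \ref{tab}.

\textbf{Case 3:} Two Reissner-Nordstr\"{o}m black holes.

If also $k_1=1$, then (\ref{root}) is a quadratic equation, and $N^2$ and $V$ have the rational axis values of the double Reissner-Nordstr\"{o}m field. As a check, take equal masses $M_0$ and opposite charges $\pm Q_0$ centered at $z=\pm z_c$. Then $\ell^2=M_0^2-Q_0^2(z_c-M_0)/(z_c+M_0)$ \cite{Manko}, and the potentials are $\pm(M_0-\ell)/Q_0$. The root $\beta=(z_c+\ell)(M_0^2-z_c\ell)/(M_0^2+z_c\ell)$ gives
\[
e^{\gamma_0}=\frac{(z_c^2-M_0^2)^2}{z_c^2(z_c^2-\ell^2)},
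\]
in agreement with the force in Eq.~(30) of \cite{Manko}.

\begin{table}[h]
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Two BDRN bodies & Case 1 & Cases 2 and 3\\ \hline
$G_2$ & Eq.~(\ref{G}) & $1$ & $\dfrac{w-\beta}{w-b_2}$\\ \hline
$H$ & Eq.~(\ref{H}) & $0$ & $m\rho/2R$\\ \hline
$e^{\gamma_0}$ & Eq.~(\ref{gammaG}) & $\chi^{k_1k_2+s_1s_2}$ &
$\left[\dfrac{(a_1-\beta)^2(b_1-a_2)(b_1-b_2)}{(b_1-\beta)^2(a_1-a_2)(a_1-b_2)}\right]^{k_1}$\\[2mm] \hline
\end{tabular}
\caption{The general solution and its elementary cases.}\label{tab}
\end{table}

\textbf{Case 4:} A point charge in a BDRN field.

Center $I_1$ at the origin and let $I_2$ shrink to $z_0=-\ell_1x_0$. Keep $k_2$ and $\kappa$ fixed, with $|\kappa|h_1(z_0)<1$, and take $\beta=\beta_-$. By (\ref{root}), $L$ has length $O(\ell_2)$. So $m_0=\int_L\sigma\,du$ and $e_0=\kappa\nu(L)$ are $O(\ell_2)$, while $A_\pm=O(\ell_2^2)$ at a fixed point off the axis.

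Define $\zeta\geq0$ by
\[
\cosh\zeta=\frac{xx_0+y}{\sqrt{(x^2-1)(x_0^2-1)}},\qquad
R_0:=R(z_0)=\ell_1\sqrt{(x^2-1)(x_0^2-1)}\,\sinh\zeta .
\]
This is the variable $\zeta$ of \cite{WL}. At $u=z_0$, the factor (\ref{g1}) simplifies to
\[
\left[\frac{xx_0+y-R_0/\ell_1}{(x-1)(x_0-1)}\right]^{k_1}=\frac{h_1(z_0)}{N_1}\,e^{-k_1\zeta}.
\]
Up to $O(\ell_2^2)$, equation (\ref{Mhat}) then gives $\hat N=N_1(1-m_0/R_0)$ and $\hat V=e_0h_1(z_0)N_1e^{-k_1\zeta}/R_0$. By (\ref{mob}), the first order change of the BDRN potential is
\begin{equation}\label{dV}
\delta V=\frac{(1-V_1^2)N_1}{(1-V_1^2N_1^2)^2R_0}\left[(1+V_1^2N_1^2)\,e_0h_1(z_0)\,e^{-k_1\zeta}+2V_1m_0N_1\right].
\end{equation}

In this notation, the test potentials of Watanabe and Lun are the linear combinations of
\[
\frac{N_1\,e^{\pm k_1\zeta}}{(1-V_1^2N_1^2)R_0}.
\]
For an uncharged central body, (\ref{dV}) is one of them. For a charged body, the coupling to gravity changes the prefactor and adds the mass term.

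Condition (b) selects $e^{-k_1\zeta}$. The other exponential, which is retained in \cite{WL}, gives a potential proportional to $(x_0+y)^{k_1-1}$ on the rod, and this is constant only for a horizon. The linearized equations decouple about $\hat V=0$, so any combination of $e^{\pm k_1\zeta}$ may be used in (\ref{dV}). This gives a coupled first order counterpart of each of their test potentials.

\section{Conclusion}

We have determined all static axisymmetric fields of two equipotential BDRN bodies, to all orders in both masses and charges. They exist exactly when $|\kappa|T_*\le1$. They are given by (\ref{solution}), with $\gamma$ obtained from the quadrature (\ref{gamma}), and the force follows from (\ref{gamma0}).

The theorems concern subextremal bodies that satisfy condition (b). Overcharged bodies, and singularities with a nonconstant potential, are covered only at first order, by linearity in (\ref{dV}). We have made no claim about stability under time-dependent perturbations. For three or more bodies the argument of Section \ref{linear} still gives a product of triangular matrices, but we do not know how to reduce it to a scalar factorization.

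\section*{Appendix A: The Scalar Factorization}

Let $E=1-\kappa^2T^2$ with $0<|\kappa|T_*\le1$. For real $w>b_1$ we have $T<1/h_2(w)<1/h_2(z_*)<T_*$. For $w<a_2$ we have $T<h_1(w)<h_1(z_*)<T_*$. Thus $E>0$ on both half lines, and $E(\infty)=1-\kappa^2>0$.

Follow $\arg E$ from left to right along the upper side of the real axis, passing above $b_2,\beta_-,\beta_+,a_1$. On $I_2$ we have $T^2=|T|^2e^{-i\pi k_2}$, so $\arg E=\pi\xi$, which runs from $0$ to $\pi(1-k_2)$. Passing $b_2$ adds $\pi k_2$. Each of the two zeros, counted with multiplicity, subtracts $\pi$, and passing $a_1$ adds $\pi k_1$. On $I_1$ we have $T^2=|T|^2e^{i\pi k_1}$, so $\arg E=-\pi\xi$, which runs from $-\pi(1-k_1)$ to $0$.

The total change is zero, so $E$ has no zeros in the upper half plane. Hence $\ln E$ is holomorphic there, with bounded imaginary part. The boundary values of that imaginary part are $\pi\xi$ on $[a_2,\beta_-]$, $-\pi\xi$ on $[\beta_+,b_1]$, and zero elsewhere. The Schwarz integral formula gives
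\begin{equation}
\ln\frac{E(w)}{1-\kappa^2}=-\int_{a_2}^{\beta_-}\frac{\xi\,du}{w-u}+\int_{\beta_+}^{b_1}\frac{\xi\,du}{w-u}.
\end{equation}
This is (\ref{WH}) for $\beta=\beta_-$. Extending both integrals over $[\beta_-,\beta_+]$ leaves the right side unchanged, and gives (\ref{WH}) for $\beta=\beta_+$.

\section*{Appendix B: Series for the Force}

Let $|\kappa|T_*<1$ and $\beta=\beta_-$. The line $\mathrm{Re}\,w=z_*$ separates the two ranges of integration in (\ref{G}). On it, $|h_1|$ and $1/|h_2|$ are largest at $w=z_*$, so $|\kappa T|\le|\kappa|T_*<1$.

In the variable $\tau=(w-b_1)/(w-a_1)$, this line is a circle that excludes $\tau=0$. It surrounds the image $[\tau_a,\tau_b]$ of $I_2$, where $\tau_a/\tau_b=\chi$. The function $\ln G_1$ is holomorphic inside the circle, and $\ln G_2$ is holomorphic outside it. Therefore
\[
\ln\frac{G_2(a_1)}{G_2(b_1)}=\oint\ln E\,\frac{d\tau}{2\pi i\tau}=-\sum_{n\ge1}\frac{\kappa^{2n}}{n}\oint T^{2n}\frac{d\tau}{2\pi i\tau},\qquad
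T^2=\frac{\tau^{k_1}}{h_2(a_1)^2}\left(\frac{\tau-\tau_a}{\tau-\tau_b}\right)^{k_2}.
\]
Put $a=nk_1$ and $b=nk_2$. Expanding $\tau^{a-1}$ about $\tau_a$ gives
\begin{align*}
\oint\tau^{a-1}\left(\frac{\tau-\tau_a}{\tau-\tau_b}\right)^{b}\frac{d\tau}{2\pi i}
&=b(\tau_b-\tau_a)\tau_a^{a-1}\,{}_2F_1(1-a,1+b;2;1-1/\chi)\\
&=b\,\tau_b^{a}(1-\chi)\,{}_2F_1(1-a,1-b;2;1-\chi).
\end{align*}
The first line holds for $\chi>1/2$ and extends by analyticity. The second is Pfaff's transformation. Since $\tau_b^{k_1}=h_1(b_2)^2$, substitution in (\ref{gammaG}) gives (\ref{series}).

\begin{thebibliography}{99}
\bibitem{Whittaker} E. T. Whittaker, Proc. R. Soc. A \textbf{116}, 720 (1927).
\bibitem{Copson} E. T. Copson, Proc. R. Soc. A \textbf{118}, 184 (1928).
\bibitem{Linet} B. Linet, J. Phys. A \textbf{9}, 1081 (1976).
\bibitem{LL} B. L\'eaut\'e and B. Linet, Phys. Lett. A \textbf{58}, 5 (1976).
\bibitem{LT} B. Linet and P. Teyssandier, Gen. Relativ. Gravit. \textbf{10}, 313 (1979).
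\bibitem{WL} M. Watanabe and A. W. C. Lun, arXiv:1305.6374.
\bibitem{BGR} D. Bini, A. Geralico and R. Ruffini, Phys. Rev. D \textbf{75}, 044012 (2007).
\bibitem{KS} N. Kan and K. Shiraishi, arXiv:2309.01338.
\bibitem{PC} G. P. Perry and F. I. Cooperstock, Class. Quantum Grav. \textbf{14}, 1329 (1997).
\bibitem{BMA} N. Bret\'on, V. S. Manko and J. Aguilar-S\'anchez, Class. Quantum Grav. \textbf{15}, 3071 (1998).
\bibitem{VC} G. G. Varzugin and A. S. Chistyakov, Class. Quantum Grav. \textbf{19}, 4553 (2002).
\bibitem{AB} G. A. Alekseev and V. A. Belinski, Phys. Rev. D \textbf{76}, 021501 (2007).
\bibitem{Manko} V. S. Manko, Phys. Rev. D \textbf{76}, 124032 (2007), arXiv:0710.2158.
\bibitem{EG} A. Eri\c{s} and M. G\"urses, J. Math. Phys. \textbf{18}, 1303 (1977).
\bibitem{Weyl} H. Weyl, Ann. Phys. (Leipzig) \textbf{54}, 117 (1917).
\bibitem{BMatos} L. Bixano and T. Matos, arXiv:2610.29089.
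\bibitem{BGMD} N. Bret\'on, A. A. Garc\'ia, V. S. Manko and T. E. Denisova, Phys. Rev. D \textbf{57}, 3382 (1998).
\bibitem{BZ} V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP \textbf{50}, 1 (1979).
\bibitem{NM} G. Neugebauer and R. Meinel, J. Math. Phys. \textbf{44}, 3407 (2003).
\bibitem{Hennig} J. Hennig, arXiv:1906.04847.
\bibitem{Ward} R. S. Ward, Gen. Relativ. Gravit. \textbf{15}, 105 (1983).
\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e A \textbf{46}, 215 (1987).
\bibitem{ACCR} P. Aniceto, M. C. C\^amara, G. L. Cardoso and M. Rossell\'o, arXiv:1910.10632.
\bibitem{Harrison} B. K. Harrison, J. Math. Phys. \textbf{9}, 1744 (1968).
\bibitem{Israel} W. Israel, Phys. Rev. D \textbf{15}, 935 (1977).
\end{thebibliography}

\end{document}
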